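\documentclass[reqno,12pt]{amsart}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\one{{\bf 1}}
\newcommand{\Atlas}{\textnormal{\textsc{atlas}}}

\begin{document}

\title[Convergence of the infinite Atlas process]
{The infinite Atlas process:\\ A short proof of convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dembo, Jara and Olla proved that the spacings of the infinite Atlas process
converge to independent exponential variables of rate two, under three growth
conditions on the initial configuration. We give a short proof of their theorem,
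assuming only that the initial distance between the first and the $m$-th
particles grows faster than $\log m$. This order of growth cannot be lowered.
The proof compares the process with a finite system of fixed size. It\^o's
formula gives convergence on average over time, and Brownian scaling removes
the averaging.
\end{abstract}

\subjclass[2020]{60K35, 82C22, 60J60, 60J55}
\keywords{Infinite Atlas process, competing Brownian particles,
collision local time, domain of attraction}
\maketitle

\section{Introduction}\label{sec:intro}

The Atlas process, which comes from stochastic portfolio theory \cite{fe}, is the
basic example of a system of Brownian particles whose drifts depend on their
ranks. With $m \le \infty$ particles it is denoted by $\Atlas_m$ and is the weak
solution of
\begin{equation}\label{eq:sde}
dY_i(t) = \one_{\{Y_i(t) = \min_l Y_l(t)\}}\,dt + dW_i(t)\,,
\qquad Y_i(0)=x_i\,,
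\end{equation}
where the labels $i,l$ run over the $m$ particles and the $W_i$ are independent
standard Brownian motions. We write $X_1(t) \le X_2(t) \le \cdots$ for the ranked
positions and $Z_j(t) := X_{j+1}(t)-X_j(t)$ for the \emph{spacings}. Throughout,
all systems start from one sequence $(z_j)_{j \ge 1}$ of non-negative spacings,
so that
\[
x_1 = 0\,, \qquad x_i = z_1 + \cdots + z_{i-1}\,, \quad i \ge 2\,.
\]
For finite $m$ the ranked particles satisfy
\begin{equation}\label{eq:ranked}
X_j(t) = x_j + \one_{\{j=1\}}\, t + B_j(t) + L_{j-1}(t) - L_j(t)\,,
\qquad 1 \le j \le m\,,
\end{equation}
see \cite[Lemma 4]{pp}. Here the $B_j$ are independent standard Brownian motions,
$L_0 \equiv L_m \equiv 0$, and for $1 \le j<m$ the collision local time $L_j$ is
continuous, non-decreasing, starts at zero and grows only when $Z_j=0$. By
\cite[Theorem 8 and Corollary 10]{pp}, for each finite $m$ and every initial
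configuration,
\begin{equation}\label{eq:ergodic}
\big(Z_1(t),\ldots,Z_{m-1}(t)\big) \ \Longrightarrow\
\bigotimes_{j=1}^{m-1} {\bf Exp}\big(2(1-j/m)\big)
\qquad \text{as } t \to \infty\,,
\end{equation}
where ${\bf Exp}(\lambda)$ is the exponential law of rate $\lambda$.

The $\Atlas_\infty$ process was constructed in \cite[Section 3]{pp} by a
Girsanov transformation. It exists and is unique in law whenever
$\sum_i e^{-\alpha x_i^2}<\infty$ for all $\alpha>0$, see
\cite[Theorem 3.2]{sar-inf}. Unlike the finite systems, it has many equilibria.
Each of the measures
\[
\mu_a := \bigotimes_{j=1}^\infty {\bf Exp}(2+ja)\,, \qquad a \ge 0\,,
\]
is invariant for its spacings, as shown in \cite{pp} for $a=0$ and in \cite{st}
for $a>0$. One therefore asks which initial configurations are attracted to
$\mu_0$. Sarantsev \cite[Theorem 4.7]{sar-inf} proved attraction for initial laws
that stochastically dominate $\mu_0$. Dembo, Jara and Olla
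\cite[Theorem 1.1]{djo} went well beyond this, with the result stated in
Corollary \ref{cor:djo} below. Their proof treats $\Atlas_m$ at a time $t_m$ that
grows with $m$. It uses entropy dissipation for the Fokker--Planck equation, the
Donsker--Varadhan functional and a Lyapunov function, followed by a coupling with
$\Atlas_\infty$ up to time $t_m$. Banerjee and Budhiraja \cite[Theorem 2.1]{bb}
later analyzed the excursions of synchronous couplings. They showed that the
\emph{time averaged} law of the spacings tends to $\mu_0$ if
\begin{equation}\label{eq:bb}
\frac{1}{\sqrt{m}\, \log m} \sum_{j=1}^m z_j \wedge V_j \to \infty \quad
\text{a.s.}
\end{equation}
for some coupling of the (possibly random) initial spacings with
$(V_j) \sim \mu_0$. They noted that this does not cover all the configurations
of \cite{djo}, and asked whether the averaging can be dropped
\cite[Remark 2.3(f),(g)]{bb}.

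We give a short proof of the following statement, which contains these results.

\begin{thm}\label{thm:main}
Suppose that
\begin{equation}\label{eq:log}
\lim_{m \to \infty} \frac{1}{\log m} \sum_{j=1}^m z_j = \infty\,.
\end{equation}
Then for every $k \ge 1$ the spacings $(Z_1(t),\ldots,Z_k(t))$ of $\Atlas_\infty$
converge in law to ${\bf Exp}(2)^{\otimes k}$ as $t \to \infty$.
\end{thm}

By conditioning, the theorem extends to random initial spacings that satisfy
\eqref{eq:log} almost surely. For example, it applies to any i.i.d.\ spacings
that are not identically zero. It also applies under \eqref{eq:bb}, which answers
the question of \cite{bb}. The main theorem of \cite{djo} is a special case.

\begin{cor}[{\cite[Theorem 1.1]{djo}}]\label{cor:djo}
Let $\beta \in [1,2)$ and $\beta':=\beta^2/(1+\beta)$. Let $\theta(m)$ be
eventually non-decreasing, with $\inf_m \theta(m-1)/\theta(m)>0$, and with
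$\theta(m) \ge \log m$ if $\beta=1$. Suppose that $\sum_{j \le m} z_j$ and
$\sum_{j \le m} (\log z_j)_-$ are both $O(m^\beta \theta(m))$, and that
\begin{equation}\label{eq:djo}
\lim_{m \to \infty} \frac{1}{m^{\beta'}\theta(m)} \sum_{j=1}^m z_j = \infty\,.
\end{equation}
Then the conclusion of Theorem \ref{thm:main} holds.
\end{cor}

Indeed, \eqref{eq:djo} makes $\theta$ eventually positive, hence eventually
bounded away from zero. Since $\beta' \ge 1/2$, it follows that
$\sum_{j \le m} z_j \ge \sqrt{m}$ for large $m$, and \eqref{eq:log} holds.

\begin{rem}
The infinite limit in \eqref{eq:log} cannot be replaced by a large finite one.
Under $\mu_a$ with $a>0$, the variances of the $z_j$ are summable, so
$x_m/\log m \to 1/a$ almost surely. As $\mu_a$ is invariant and differs from
$\mu_0$, the conclusion of Theorem \ref{thm:main} cannot hold for $\mu_a$-almost
every configuration.
\end{rem}

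We use \eqref{eq:log} only through its consequence
\begin{equation}\label{eq:S}
S(a) := \sum_{i \ge 1} e^{-a x_i} < \infty \qquad \text{for all } a>0\,,
\end{equation}
which also ensures that $\Atlas_\infty$ is well defined. Let a superscript denote
the number of particles, and set
\[
u_j^{(m)}(t) := \bE \exp\big(-Z_j^{(m)}(t)\big)\,.
\]
Theorem \ref{thm:main} rests on two estimates for finite systems. The first says
that, on average over time, adding particles to a large system has little effect
on its leading spacings, no matter how many are added.

\begin{prop}\label{prop:average}
Assume \eqref{eq:S}. For $1 \le j<m<n<\infty$ and $t>0$,
\begin{equation}\label{eq:average}
0 \le \int_0^t \big[u_j^{(n)}(s) - u_j^{(m)}(s)\big]\,ds
\le \frac{4j}{m}\,t + C_{j,m}\,,
\end{equation}
where $C_{j,m} := 1 + 2j x_m + jm \log S(2/m)$ depends on neither $n$ nor $t$.
\end{prop}

The second allows us to pass from time averages to fixed times.

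\begin{prop}\label{prop:scaling}
For $1 \le j<n<\infty$ and any initial configuration,
$t \mapsto Z_j^{(n)}(t)/\sqrt{t}$ is stochastically non-increasing on
$(0,\infty)$. Consequently,
\begin{equation}\label{eq:scaling}
u_j^{(n)}(s) \ge u_j^{(n)}(t)^{\sqrt{s/t}}\,, \qquad 0<t \le s\,.
\end{equation}
\end{prop}

With these estimates we can let $t \to \infty$ at \emph{fixed} $m$, so no rate of
convergence in \eqref{eq:ergodic} is needed. Besides \eqref{eq:ranked} and
\eqref{eq:ergodic}, the only results on finite systems that we quote are the
well-posedness and the monotonicity of the Skorokhod problem.

\begin{rem}
Several of the ingredients have precedents. Dominating the spacings by those of
a finite system is the method of \cite[Section 4]{sar-inf}, and measuring the
distance between synchronously coupled systems through their local times is
central to \cite{bb}. Applying It\^o's formula to exponentials of the spacings
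is a form of the basic adjoint relation of \cite{hw}; see \cite{bb-ext} for
related local time identities in the infinite model. In \cite[Section 2]{cdss},
comparison of drifts gives monotonicity in time for i.i.d.\ exponential initial
spacings. Proposition \ref{prop:scaling} is a probabilistic analogue of the
B\'enilan--Crandall argument \cite{bc}, which combines scaling with a comparison
principle, and we use it as a classical one-sided Tauberian condition.
\end{rem}

Section \ref{sec:finite} contains the proofs of Propositions \ref{prop:average}
and \ref{prop:scaling}. In Section \ref{sec:infinite} we let $n \to \infty$ and
derive Theorem \ref{thm:main}.

\section{Local time control for \texorpdfstring{$\Atlas_m$}{Atlas(m)}:
Propositions \ref{prop:average} and \ref{prop:scaling}}\label{sec:finite}

Let $f:[0,\infty) \to \bR^{m-1}$ be continuous, with $f_j(0) \ge 0$ for all $j$.
The \emph{Skorokhod problem} with input $f$ asks for continuous functions
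$Z_j,L_j$ such that
\begin{equation}\label{eq:skorokhod}
Z_j = f_j + 2L_j - L_{j-1} - L_{j+1} \ge 0\,, \qquad 1 \le j<m\,,
\end{equation}
where $L_0 \equiv L_m \equiv 0$ and each $L_j$ is non-decreasing, starts at zero
and grows only when $Z_j=0$. It has a unique solution, which depends on $f$ in a
non-anticipating way \cite{hr}. The solution is monotone in the following sense
(see \cite{kw}, or \cite[Theorem 3.1]{sar-comp}).

\begin{itemize}
\item[(M)] Let $(Z,L)$ and $(Z',L')$ be the solutions with inputs $f$ and $f'$.
If every $f'_j-f_j$ is non-negative and non-decreasing, then for every $j$ we
have $Z_j \le Z'_j$, and $L_j - L'_j$ is non-decreasing.
\end{itemize}

By \eqref{eq:ranked}, the spacings of $\Atlas_m$ solve \eqref{eq:skorokhod} with
\begin{equation}\label{eq:input}
f_j(t) = z_j - \one_{\{j=1\}}\,t + B_{j+1}(t) - B_j(t)\,.
\end{equation}
We may thus build all the finite ranked systems from a single sequence
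$(B_j)_{j \ge 1}$, defining $(Z^{(m)},L^{(m)})$ by
\eqref{eq:skorokhod}--\eqref{eq:input} and then $X^{(m)}$ by \eqref{eq:ranked}.
For $n>m$, the first $m-1$ coordinates of $(Z^{(n)},L^{(n)})$ solve the same
problem as $(Z^{(m)},L^{(m)})$, except that $f_{m-1}$ is replaced by
$f_{m-1}-L_m^{(n)}$. Hence (M) gives
\begin{equation}\label{eq:monotone}
Z_j^{(n)} \le Z_j^{(m)} \quad (1 \le j<m)\,, \qquad
dL_j^{(n)} \ge dL_j^{(m)} \quad (0 \le j \le m)\,,
\end{equation}
the cases $j=0$ and $j=m$ being trivial since
$L_0^{(m)} \equiv L_m^{(m)} \equiv 0$.

\begin{proof}[Proof of Proposition \ref{prop:average}]
The lower bound is immediate from \eqref{eq:monotone}. For the upper bound, put
$\xi^{(n)} := \exp(-Z_j^{(n)})$. The quadratic variation of $Z_j^{(n)}$ is $2t$,
and $\xi^{(n)}=1$ whenever $L_j^{(n)}$ grows. So It\^o's formula reads
\begin{align*}
\xi^{(n)}(t) - e^{-z_j} + 2L_j^{(n)}(t)
={}& \big(1+\one_{\{j=1\}}\big) \int_0^t \xi^{(n)}\,ds \\
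&+ \int_0^t \xi^{(n)}\, d\big(L_{j-1}^{(n)} + L_{j+1}^{(n)}\big) + M^{(n)}(t)\,,
\end{align*}
where $M^{(n)} := \int_0^\cdot \xi^{(n)}\, d(B_j - B_{j+1})$ is a mean zero
martingale. Subtract the same identity for $m$ particles. By
\eqref{eq:monotone}, we have $0<\xi^{(m)} \le \xi^{(n)} \le 1$, and the integral
against the local times is at least as large for $n$ as for $m$. Dropping the
difference of these two integrals and taking expectations, we get
\begin{equation}\label{eq:ito}
\int_0^t \big[u_j^{(n)}(s) - u_j^{(m)}(s)\big]\,ds
\le 1 + 2\,\bE\big[L_j^{(n)}(t) - L_j^{(m)}(t)\big]\,.
\end{equation}

To bound the right side, sum \eqref{eq:ranked} over the first $j$ ranks in both
systems. With $\bar X^{(m)} := \frac1m \sum_{i \le m} X_i^{(m)}$ denoting the
center of mass,
\begin{equation}\label{eq:telescope}
L_j^{(n)} - L_j^{(m)} = \sum_{i=1}^j \big(X_i^{(m)} - X_i^{(n)}\big)
\le j\,\big(\bar X^{(m)} - X_1^{(n)}\big)\,.
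\end{equation}
Summing \eqref{eq:ranked} over all $m$ ranks gives
$\bE \bar X^{(m)}(t) \le x_m + t/m$. Next, $X_1^{(n)}(t)$ has the law of
$\min_{i \le n} Y_i(t)$, and $Y_i \ge x_i + W_i$ by \eqref{eq:sde}. Jensen's
inequality therefore yields, for any $a>0$,
\[
\exp\big(-a\,\bE X_1^{(n)}(t)\big) \le \sum_{i=1}^n \bE\, e^{-a(x_i+W_i(t))}
\le S(a)\, e^{a^2 t/2}\,.
\]
The choice $a=2/m$ gives $-\bE X_1^{(n)}(t) \le t/m + (m/2) \log S(2/m)$.
Inserting these two bounds in \eqref{eq:telescope} and \eqref{eq:ito} proves
\eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scaling}]
Fix $c \ge 1$. The processes $\widetilde B_i(t) := c^{-1} B_i(c^2 t)$ are
independent standard Brownian motions, and the pair
$t \mapsto c^{-1}(Z^{(n)},L^{(n)})(c^2 t)$ solves the Skorokhod problem with
input
\[
c^{-1} z_i - c\,\one_{\{i=1\}}\,t + \widetilde B_{i+1}(t) - \widetilde B_i(t)\,,
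\qquad 1 \le i<n\,.
\]
The input \eqref{eq:input}, formed with $\widetilde B$ in place of $B$, exceeds
this one by $(1-c^{-1}) z_i + (c-1)\one_{\{i=1\}}\,t$, which is non-negative and
non-decreasing. Its solution has the law of $Z^{(n)}$. Thus, by (M),
$c^{-1} Z_j^{(n)}(c^2 t)$ is stochastically dominated by $Z_j^{(n)}(t)$, which is
the first claim. Together with Jensen's inequality it gives
\[
u_j^{(n)}(c^2 t) \ge \bE \exp\big(-c Z_j^{(n)}(t)\big) \ge u_j^{(n)}(t)^c\,,
\]
and this is \eqref{eq:scaling} with $s=c^2 t$.
\end{proof}

\section{Passing to \texorpdfstring{$\Atlas_\infty$}{Atlas(infinity)}:
Proof of Theorem \ref{thm:main}}\label{sec:infinite}

At any fixed time, $\Atlas_\infty$ is the limit of the finite systems. This is
well known (compare \cite[Theorem 3.3]{sar-inf}), and we include a proof for
completeness.

\begin{lem}\label{lem:limit}
Assume \eqref{eq:S} and fix $k \ge 1$ and $t>0$. As $n \to \infty$, the first $k$
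spacings of $\Atlas_n$ at time $t$ converge in law to those of $\Atlas_\infty$.
\end{lem}

\begin{proof}
Under $\bP$, let $Y_i$ be independent Brownian motions started at $x_i$. Doob's
inequality gives $\bP(\inf_{s \le t} Y_i(s) \le K) \le e^{K-x_i+t/2}$ for every
$K$. By \eqref{eq:S} and the Borel--Cantelli lemma,
$\inf_{s \le t} Y_i(s) \to \infty$ almost surely as $i \to \infty$. For
$n \le \infty$ the process
\[
N_n(s) := \sum_{i \le n} \int_0^s \one_{\{Y_i = \min_{l \le n} Y_l\}}\,dY_i\,,
\qquad s \le t\,,
\]
is a standard Brownian motion. By Girsanov's theorem, weighting $\bP$ by
$D_n := \exp(N_n(t)-t/2)$ turns the first $n$ particles into $\Atlas_n$ on
$[0,t]$.

Almost surely, for all large $n$, the particles with labels $i>n$ stay strictly
above $Y_1,\ldots,Y_{k+1}$ throughout $[0,t]$. In that case the first $k$
spacings of $(Y_i(t))_{i \le n}$ and of $(Y_i(t))_{i \ge 1}$ coincide, and
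$\langle N_n-N_\infty \rangle(t)=0$. As $\langle N_n-N_\infty \rangle(t) \le 4t$,
we also get $N_n(t) \to N_\infty(t)$ in $L^2(\bP)$. Scheff\'e's lemma now gives
$D_n \to D_\infty$ in $L^1(\bP)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the coupling of Section \ref{sec:finite}, $Z_j^{(n)}(t)$ decreases in $n$ to a
limit $Z_j^{(\infty)}(t)$. By Lemma \ref{lem:limit}, for each fixed $t$ these
limits have the joint law of the $\Atlas_\infty$ spacings at time $t$. By bounded
convergence, \eqref{eq:average} and \eqref{eq:scaling} remain valid with
$u_j(t) := \bE \exp(-Z_j^{(\infty)}(t))$ in place of $u_j^{(n)}(t)$.

Fix $j$. For each $m>j$, \eqref{eq:ergodic} shows that
\[
\lim_{t \to \infty} u_j^{(m)}(t) = \rho_{j,m} := \frac{2(1-j/m)}{1+2(1-j/m)}\,,
\]
and $\rho_{j,m} \to 2/3$ as $m \to \infty$. By \eqref{eq:average}, every limit
point of $t^{-1}\int_0^t u_j(s)\,ds$ as $t \to \infty$ lies in
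$[\rho_{j,m},\rho_{j,m}+4j/m]$. Since $m$ is arbitrary,
\begin{equation}\label{eq:cesaro}
\lim_{t \to \infty} \frac1t \int_0^t u_j(s)\,ds = \frac23\,.
\end{equation}
Now let $c>1$. By \eqref{eq:scaling} and the bound $u_j \le 1$, we have
$u_j(s) \ge u_j(t)^c$ for all $s \in [t,c^2 t]$. Applying \eqref{eq:cesaro} at
the times $t$ and $c^2 t$, we find that
\[
u_j(t)^c \le \frac{1}{(c^2-1)\,t} \int_t^{c^2 t} u_j(s)\,ds
\ \longrightarrow\ \frac23 \qquad \text{as } t \to \infty\,.
\]
Letting $c \downarrow 1$ gives $\limsup_{t \to \infty} u_j(t) \le 2/3$. Since
$Z_j^{(\infty)} \le Z_j^{(m)}$, it follows that
\begin{equation}\label{eq:close}
\limsup_{t \to \infty}\,
\bE\,\Big| e^{-Z_j^{(\infty)}(t)} - e^{-Z_j^{(m)}(t)} \Big|
= \limsup_{t \to \infty} \big[u_j(t) - u_j^{(m)}(t)\big]
\le \frac23 - \rho_{j,m}\,.
\end{equation}

Finally, fix $k$ and let $F(y) = G(e^{-y_1},\ldots,e^{-y_k})$, where $G$ is
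$1$-Lipschitz on $[0,1]^k$ for the $\ell^1$ distance. For $m>k$, let $\pi_m$
denote the marginal on the first $k$ coordinates of the limit law in
\eqref{eq:ergodic}. Then \eqref{eq:ergodic} and \eqref{eq:close} give
\[
\limsup_{t \to \infty}\, \Big| \bE F\big(Z_1^{(\infty)}(t),\ldots,
Z_k^{(\infty)}(t)\big) - \int F\,d\pi_m \Big|
\le \sum_{j=1}^k \Big(\frac23 - \rho_{j,m}\Big)\,.
\]
As $m \to \infty$, the right side vanishes and
$\pi_m \Rightarrow {\bf Exp}(2)^{\otimes k}$. Such test functions $F$ determine
weak convergence of probability measures on $[0,\infty)^k$, so the theorem
follows.
\end{proof}

\end{document}
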